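\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\vol}{\operatorname{vol}}

\title{\bf Minimax and Adaptive Quasiconcave Regression\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quasiconcave regression, the multivariate form of unimodal regression. The parameter space is not convex, and the least squares estimator is currently computed by mixed-integer programming. We show that an explicit min-max formula, computable in polynomial time in every fixed dimension, attains the minimax risk of the given design up to logarithmic factors. This holds for every design whose coordinates have polylogarithmically many digits, and it holds locally around every quasiconcave function. On lattice and random designs the same estimator satisfies an oracle inequality, and has nearly parametric risk at piecewise constant functions; least squares does not have this property in dimensions four and higher. The main tool is a layering lemma for the caps of an arbitrary finite point set.
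\end{abstract}

\section{Introduction}

This paper is about unimodal regression in more than one dimension. A function on $\R^d$ is \emph{quasiconcave} if its upper level sets are convex, which for $d=1$ means that it rises and then falls. In one dimension the least squares estimator (LSE) is fast to compute, is minimax rate optimal, and adapts to piecewise constant signals. \citet{CL} proved the last two properties and proposed the multivariate problem for further study. We show that all three properties can be had in every fixed dimension, in polynomial time and up to logarithmic factors, by an estimator other than least squares. Optimality holds design by design, with no assumption that the design points are spread evenly.

To set up the problem, fix $x_1,\dots,x_n\in\R^d$, possibly with repetitions. We assume that their affine hull is $\R^d$, since otherwise one can work within the hull. We observe
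\begin{equation}
y_i=\theta^*_i+z_i,\qquad i\in[n]=\{1,\dots,n\},
\end{equation}
where $\theta_i^*=f(x_i)$ for a quasiconcave function $f\ge0$ and the $z_i$ are independent $N(0,\sigma^2)$. Call $S\subseteq[n]$ \emph{convex} if $S=\{i:x_i\in K\}$ for some convex $K\subseteq\R^d$. The parameter spaces are
\begin{equation}
\Q=\bigl\{\theta\in\R^n:\{i:\theta_i\ge t\}\text{ is convex for all }t\bigr\},\qquad \Q(V)=\Q\cap[0,V]^n .
\end{equation}
The set $\Q$ is a finite union of convex cones and is in general not convex. For an estimator $\tilde\theta$ and a set $\Theta\subseteq\R^n$, the risk and the minimax risk are
\[
R(\theta^*,\tilde\theta)=\frac1n\E\|\tilde\theta-\theta^*\|^2,\qquad
\cR(\Theta)=\inf_{\tilde\theta}\sup_{\theta\in\Theta}R(\theta,\tilde\theta).
\]
The infimum is over all estimators, whatever their running time. Note that $\cR(\Q(V))$ depends strongly on the design. If the design points are in convex position, for example, the shape constraint is void.

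The case $d=1$ is well understood. The LSE can be computed in linear time \citep{Stout}. \citet{CL} show that for $\theta^*$ with range $V$ and $s$ constant pieces, with high probability,
\begin{equation}\label{eq:CL}
\frac1n\|\hat\theta_{\rm LS}-\theta^*\|^2\le C\min\left\{\Bigl(\frac{\sigma^2(V+\sigma)}{n}\Bigr)^{2/3}+\frac{\sigma^2\log n}{n},\ \frac{\sigma^2s\log n}{n}\right\}.
\end{equation}
Oracle versions of the second bound are due to \citet{Bellec} and \citet{FMR}.

Less is known for $d\ge2$. \citet{MPJM} study the LSE, with and without an added monotonicity constraint, for the estimation of production and cost functions. They prove an oracle inequality under random design, and show that for $d\ge4$ and a uniform design on the ball the LSE attains the minimax rate $n^{-2/(d+1)}$. Their algorithm is a mixed-integer quadratic program with about $n^2$ binary variables. Even fitting the indicator of a convex set by least squares is NP-hard for $d\ge3$, as it is the maximum weight convex polytope problem \citep{ALP}. \citet{Chen} enforce quasiconvexity on a pilot estimator, and their guarantees are relative to the accuracy of the pilot. For the different problem of Lipschitz or bounded convex regression under random design, \citet{KP} obtain the minimax rate up to logarithms in time $n^{O(d)}$, using simplices spanned by the data. We know of no earlier polynomial-time estimator that is rate optimal for quasiconcave regression in any dimension $d\ge2$, even under a uniform design.

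Our estimator is built from two families of subsets of $[n]$. The family $\cH$ of \emph{halfspaces} consists of the nonempty sets $\{i:a(x_i)>0\}$, where $a$ is an affine function. For affinely independent design points $v_0,\dots,v_r$, with $0\le r\le d$, the \emph{box} with these vertices is the set of $i$ such that
\[
x_i=\sum_{j=0}^r\beta_jv_j\quad\text{for some $\beta$ with}\quad \sum_{j=0}^r\beta_j=1,\quad\max_j|\beta_j|\le1 .
\]
Let $\cB$ be the family of boxes. Fix $\alpha\ge1$, put $\lambda^2=2(2d+3+\alpha)\sigma^2\log n$, and write $\bar y_A$ for the average of $y$ over $A$. We define
\begin{equation}\label{eq:est}
\hat\theta_i=\min_{H\in\cH:\,i\in H}q(H),\qquad
q(H)=\max_{B\in\cB:\,B\cap H\ne\emptyset}\Bigl(\bar y_{B\cap H}-\frac{\lambda}{\sqrt{|B\cap H|}}\Bigr)_+ .
\end{equation}
In words, a point is assigned level at least $t$ when every halfspace containing it holds evidence that $f$ reaches $t$. The set $\{i:\hat\theta_i>t\}$ is the complement of a union of halfspaces, so $\hat\theta\in\Q$. We have $|\cB|\le n^{d+1}$ and $|\cH|\le2n^d$, and $\cH$ can be listed by constructing a hyperplane arrangement \citep{EOS}. Hence $\hat\theta$ can be computed with $O_d(n^{2d+2})$ arithmetic operations.

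Formula \eqref{eq:est} is modeled on the min-max formula of isotonic regression \citep{BBBB} and its block versions \citep{FLN,DZ}, on halfspace depth \citep{Tukey}, and on multiscale confidence bands \citep{Dumbgen}. What has to be shown is that polynomially many local averages extract essentially all the information in the shape constraint.

\section{Results}

Define the \emph{spread} $\Delta$ of the design as the ratio of the largest to the smallest nonzero volume of a simplex spanned by $d+1$ design points. Put
\begin{equation}\label{eq:L}
\Gamma=(d+1)\Delta,\qquad L=C_0\,d^4(d+\alpha)\,(\log\Gamma)\,(\log n)^3,
\end{equation}
where $C_0$ is a sufficiently large universal constant. Our first result says that $\hat\theta$ is minimax up to the factor $2L$.

\begin{theorem}\label{thm:global}
For every dimension $d$, every design, and all $V,\sigma>0$,
\[
\sup_{\theta^*\in\Q(V)}R(\theta^*,\hat\theta)\le 2L\,\cR(\Q(V))+4\sigma^2n^{-\alpha}.
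\]
\end{theorem}

The estimator does not use $V$. The design enters $L$ only through $\log\Gamma$. If the design lies in $\{-N,\dots,N\}^d$, then $\Delta\le d!\,(2N)^d$. By affine invariance, $L$ is therefore polynomial in $d$ and $\log n$ whenever the covariates are recorded to polylogarithmically many digits. The same is true, with high probability, for a sample from any fixed bounded density on a cube (Lemma~\ref{lem:random}).

Theorem~\ref{thm:global} follows from a stronger statement about each individual $\theta^*$.

\begin{theorem}\label{thm:local}
For every design and every nonnegative $\theta^*\in\Q$ there is a nonrandom $g\in\Q$, with $0\le g\le\theta^*$ coordinatewise, such that
\[
\P(g\le\hat\theta\le\theta^*)\ge1-n^{-\alpha}
\qquad\text{and}\qquad
\frac1n\|\theta^*-g\|^2\le L\,\cR\bigl(\{\theta\in\Q:g\le\theta\le\theta^*\}\bigr).
\]
\end{theorem}

Thus $\hat\theta$ is a simultaneous lower confidence bound, and it is locally minimax. With $r=\|\theta^*-g\|$, the loss of $\hat\theta$ is at most $r^2/n$ with high probability. On the other hand, no estimator has risk below $r^2/(nL)$ at all quasiconcave vectors within distance $r$ of $\theta^*$.

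For random designs the bound can be made explicit. By a \emph{standard random design} we mean an independent sample from a density on $(0,1)^d$ with values in $[1/b_0,b_0]$, for a constant $b_0$.

\begin{theorem}\label{thm:rates}
Let $f:(0,1)^d\to[0,V]$ be quasiconcave. Under a standard random design, with the expectation taken also over the design,
\[
R(\theta^*,\hat\theta)\le C\begin{cases}
(\log n/n)^{4/(d+5)}, & d\le2,\\
(\log n)^{3/2}\,n^{-1/2}, & d=3,\\
(\log n/n)^{2/(d+1)}, & d\ge4,
\end{cases}
\]
where $C$ depends only on $d,b_0,\alpha,\sigma$ and $V$. If $f$ is the indicator of a convex set and $d\ge2$, then $R(\theta^*,\hat\theta)\le C(\log n/n)^{2/(d+1)}$.
\end{theorem}

Up to logarithms, polynomial time therefore suffices for the rate of \citet{MPJM}, and for the rate $n^{-2/(d+1)}$ of convex set estimation from noisy labels \citep{Brunel}.

Our last theorem concerns adaptation. For $\theta\in\R^n$, let $k(\theta)$ be the least $k$ such that $[n]$ can be partitioned into $k$ sets on which $\theta$ is constant, each an intersection of at most $2d$ halfspaces. The pieces may be simplices or rectangles, and for $d=1$ they are intervals. Write $\#P$ for the number of design points in $P\subseteq\R^d$. A design in $(0,1)^d$ is \emph{$b$-regular}, where $b\ge1$, if
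\begin{enumerate}
\item[(i)] $\Delta\le n^b$, and all coordinates lie in $[n^{-b},1-n^{-b}]$;
\item[(ii)] $\#P\le b\,(\#(2x-P)+\log n)$ whenever $x$ is a design point, $P$ is an intersection of at most $8d+1$ open or closed halfspaces of $\R^d$, and $P\cup(2x-P)\subseteq(0,1)^d$.
\end{enumerate}
The lattice $\{1/(N+1),\dots,N/(N+1)\}^d$, $N\ge2$, is $b$-regular with $b=b(d)$, because reflection in a lattice point preserves the lattice. A standard random design is regular with high probability (Lemma~\ref{lem:random}).

\begin{theorem}\label{thm:adapt}
For a $b$-regular design and any nonnegative $\theta^*\in\Q$, with probability at least $1-n^{-\alpha}$,
\[
\frac1n\|\hat\theta-\theta^*\|^2\le C\inf_{\theta\in\R^n}\Bigl(\frac1n\|\theta-\theta^*\|^2+\frac{\sigma^2k(\theta)(\log n)^{d+2}}{n}\Bigr),
\]
where $C$ depends only on $d$, $b$ and $\alpha$.
\end{theorem}

This extends the second bound in \eqref{eq:CL} to all dimensions, in oracle form. For instance, if $f$ takes $s$ values and its upper level sets are polytopes with a bounded number of facets, then $k(\theta^*)=O(s)$ and the loss is of order $s/n$ up to logarithms.

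\begin{remark}\label{rem:lse}
The LSE over $\Q$ does not satisfy Theorem~\ref{thm:adapt} when $d\ge4$. Take a uniform random design and a constant $\theta^*$. Since $\Q$ is a closed cone that is invariant under adding constants,
$\|\hat\theta_{\rm LS}-\theta^*\|=\sup\{\langle z,\theta\rangle:\theta\in\Q,\ \|\theta\|\le1\}$.
The convex hull of the design points in the inscribed ball has $v$ vertices, with $\E v\ge cn^{(d-1)/(d+1)}$ \citep[see][]{BL}. Deleting from these points the vertices with $z_i<0$ leaves a convex set $S$, and $\E\sum_{i\in S}z_i=\sigma\E v/\sqrt{2\pi}$. Taking $\theta=\mathbf 1_S/\sqrt n$ gives $R(\theta^*,\hat\theta_{\rm LS})\ge c\sigma^2n^{-4/(d+1)}$. A similar failure in isotonic regression was found by \citet{HWCS}.
\end{remark}

\begin{remark}
The errors enter our upper bounds only through a sub-Gaussian tail bound for sums. The bounds therefore hold for independent sub-Gaussian errors, with $\cR$ still denoting the Gaussian minimax risk. Nonnegativity is used only to keep $g$ within $\Q(V)$. If the positive part in \eqref{eq:est} is dropped, Theorems~\ref{thm:local} and~\ref{thm:adapt} hold for all $\theta^*\in\Q$, without the assertion $g\ge0$.
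\end{remark}

\begin{remark}
An upper bound $\bar\sigma\ge\sigma$ may be used in $\lambda$, at the cost of a factor $\bar\sigma^2/\sigma^2$ in $L$. Since $\hat\theta$ is monotone in $\lambda$, the high-probability statements allow $\bar\sigma$ to depend on the data. For $\theta^*\in\Q(V)$, the choice $\bar\sigma^2=2\|y\|^2/n$ lies between $\sigma^2$ and $C(\sigma^2+V^2)$ with probability at least $1-2e^{-cn}$. So $\sigma$ need not be known when $V/\sigma$ is bounded.
\end{remark}

\begin{remark}
Production functions are usually assumed to be nondecreasing as well as quasiconcave. For this class, restrict $\cH$ to the sets $\{a>0\}$ with $a$ nonincreasing. For designs in $\{-N,\dots,N\}^d$, Theorems~\ref{thm:global} and~\ref{thm:local} then hold with $d\log(2dN)$ in place of $\log\Gamma$. Indeed, add the sign constraints to the polyhedron in the proof of Lemma~\ref{lem:normal}, and bound its vertices by Cramer's rule. In the proof of Lemma~\ref{lem:layer}, $u$ is then nondecreasing and $\rho$ nonincreasing, so $D$ and the complements of the $G_i$ come from convex upper sets. Nothing else changes.
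\end{remark}

The proof of Theorem~\ref{thm:local} does not evaluate either side of the inequality. Instead it converts the errors of $\hat\theta$ into a minimax lower bound. If $\hat\theta_i$ is too small, then some cap of a level set of $\theta^*$ contains $i$ but contains no large box. If the cap itself were small, it could be cut off without being noticed, and every estimator would err at $i$. The difficulty is that on a general design a cap with no large box can hold many points. The next section deals with this.

\section{Cap Layering Lemma}

The following deterministic lemma shrinks a convex set so that, at a logarithmic fraction of the points of interest, there is a cap that fits inside a single box. It is in the spirit of the theory of Macbeath regions and economic cap coverings \citep{ELR,BL}. Unlike the classical statements, it makes no reference to a measure, and it confines the caps to a prescribed family of halfspaces. We use two elementary facts proved in the Appendix.
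\begin{itemize}
\item Every nonempty $P\subseteq[n]$ lies in a box $B$ with vertices in $P$. If an affine function has absolute value at most $\epsilon$ on $P$, then it has absolute value at most $(d+1)\epsilon$ on $B$ (Lemma~\ref{lem:box}).
\item Every $H\in\cH$ has an affine function $a_H$ with $a_H(x_i)\in[1,\Gamma]$ for $i\in H$ and $a_H(x_i)\in[-\Gamma,-1]$ for $i\notin H$ (Lemma~\ref{lem:normal}).
\end{itemize}
Note also that if $K\subseteq[n]$ is convex and $i\notin K$, then some $H\in\cH$ contains $i$ and misses $K$.

\begin{lemma}\label{lem:layer}
Let $K\subseteq[n]$ be convex, let $\cL\subseteq\cH$, and put $U=\bigcup_{H\in\cL}H$. For every $S\subseteq K\cap U$ there are a convex set $D$ and a set $S'\subseteq S\cap D$ such that
\[
K\setminus U\subseteq D\subseteq K,\qquad |S'|\ge\frac{c\,|S|}{d^4\log\Gamma},
\]
with $c>0$ universal, and such that the following holds. Each $i\in S'$ belongs to a halfspace $G_i\in\cH$ satisfying
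\begin{equation}\label{eq:cap}
G_i\cap D\subseteq B\cap H\subseteq K\qquad\text{for some }B\in\cB\text{ and }H\in\cL .
\end{equation}
\end{lemma}

\begin{proof}
If $S$ is empty, take $D=K$. Otherwise let
\[
\cA=\{1\}\cup\{-a_H:H\in\cH,\ H\cap K=\emptyset\},\qquad
\Omega=\{x\in\R^d:a(x)>0\text{ for all }a\in\cA\}.
\]
Then $K=\{i:x_i\in\Omega\}$, and $a(x_i)\in[1,\Gamma]$ for all $a\in\cA$ and $i\in K$. Let $p\le d+1$ be the dimension of the linear span of $\cA$, and fix coordinates on this span. For $x\in\Omega$ define
\begin{equation}\label{eq:u}
u(x)=\min\Bigl(\frac{a_1(x)\cdots a_p(x)}{|\det(a_1,\dots,a_p)|}\Bigr)^{1/p},\qquad
\rho(x)=\max_{H\in\cL}a_H(x),
\end{equation}
where the minimum is over linearly independent $a_1,\dots,a_p\in\cA$. The function $u$ is positive, and it is concave because it is a minimum of geometric means of positive affine functions. The function $\rho$ is convex.

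We first choose the layer. Over the points of $K$, the values of $u$ vary by a factor of at most $\Gamma$. Over the points of $S$, the values of $\rho$ lie in $[1,\Gamma]$. Hence $\rho/u$ is positive on $S$ and varies there by a factor of at most $\Gamma^2$. Put $\eta=1/(50(d+1)^4)$. By the pigeonhole principle there is $s>0$ for which
\[
S'=\Bigl\{i\in S:\frac{s}{1+\eta}\le\frac{\rho(x_i)}{u(x_i)}\le s\Bigr\}
\]
has at least $|S|/(1+2\log\Gamma/\log(1+\eta))$ elements, as required. Let
\[
D=\{i\in K:\rho(x_i)\le s\,u(x_i)\}.
\]
This set is convex because $\rho-su$ is a convex function on $\Omega$. It contains $S'$. It also contains $K\setminus U$, where $\rho$ is negative.

Now fix $i\in S'$ and write $x=x_i$. Let $H\in\cL$ and $a_1,\dots,a_p\in\cA$ attain the maximum and the minimum in \eqref{eq:u} at $x$. Define the affine functions $r_l=a_l/a_l(x)$ and $\bar r=p^{-1}\sum_lr_l$, and set
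\[
G_i=\{j:a_H(x_j)\ge\rho(x)\,\bar r(x_j)\}.
\]
This set contains $i$. It belongs to $\cH$, since adding a small constant makes the inequality strict without changing the set.

Let $j\in G_i\cap D$ and write $w=x_j$. Since $w\in\Omega$, all the $r_l(w)$ are positive. Hence $a_H(w)>0$, that is, $j\in H$. Moreover,
\[
\rho(x)\,\bar r(w)\le a_H(w)\le\rho(w)\le s\,u(w)\le s\,u(x)\prod_lr_l(w)^{1/p}\le(1+\eta)\,\rho(x)\prod_lr_l(w)^{1/p}.
\]
So the arithmetic mean of the $r_l(w)$ is at most $1+\eta$ times their geometric mean. The logarithm of the ratio of these means is the Kullback--Leibler divergence between the uniform distribution on $\{1,\dots,p\}$ and the distribution $(r_l(w)/(p\bar r(w)))_l$. Pinsker's inequality therefore gives
\begin{equation}\label{eq:pinsker}
\sum_l|r_l(w)-\bar r(w)|\le p\sqrt{2\eta}\;\bar r(w)\le\epsilon\,\bar r(w),\qquad\epsilon=\frac1{5(d+1)} .
\end{equation}

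We extend this to all of $\cA$. For $a\in\cA$ write $a/a(x)=\sum_lc_lr_l$. Evaluating at $x$ shows that $\sum_lc_l=1$. The choice of $a_1,\dots,a_p$ maximizes $|\det(a_1/a_1(x),\dots,a_p/a_p(x))|$, and replacing $a_l$ by $a$ multiplies this quantity by $|c_l|$. Hence $|c_l|\le1$, and \eqref{eq:pinsker} yields
\[
\Bigl|\frac{a(w)}{a(x)}-\bar r(w)\Bigr|\le\epsilon\,\bar r(w).
\]
The case $a=1$ gives $|1-\bar r(w)|\le\epsilon\bar r(w)$, and so $\bar r(w)\le2$. Consequently $|a(w)/a(x)-1|\le4\epsilon$ for every $a\in\cA$.

By Lemma~\ref{lem:box}, $G_i\cap D$ lies in a box $B$ on which $|a/a(x)-1|\le4\epsilon(d+1)<1$ for every $a\in\cA$. All members of $\cA$ are thus positive on $B$, which means that $B\subseteq K$. Since we have also shown $G_i\cap D\subseteq H$, this proves \eqref{eq:cap}.
\end{proof}

\section{Global Risk Bound}

In this section we prove Theorems~\ref{thm:global}, \ref{thm:local} and~\ref{thm:rates}. Fix a nonnegative $\theta^*\in\Q$. The vector $g$ is the noiseless version of \eqref{eq:est} with twice the penalty:
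\begin{equation}\label{eq:g}
g_i=\min_{H\in\cH:\,i\in H}q_0(H),\qquad
q_0(H)=\max_{B\in\cB:\,B\cap H\ne\emptyset}\Bigl(\bar\theta^*_{B\cap H}-\frac{2\lambda}{\sqrt{|B\cap H|}}\Bigr)_+ .
\end{equation}
Like $\hat\theta$, it belongs to $\Q$. For any $h>0$, the definition shows that
\begin{equation}\label{eq:light}
\text{if }\theta^*_j\ge q_0(H)+h\text{ for all }j\in B\cap H,\text{ then }|B\cap H|\le4\lambda^2/h^2 .
\end{equation}
The first lemma reduces the analysis of $\hat\theta$ to that of $g$.

\begin{lemma}\label{lem:sandwich}
We have $(\theta^*_i-2\lambda)_+\le g_i\le\theta^*_i$ for all $i$. Moreover $\P(g\le\hat\theta\le\theta^*)\ge1-n^{-\alpha}$, and
\begin{equation}\label{eq:expect}
R(\theta^*,\hat\theta)\le\frac2n\|\theta^*-g\|^2+4\sigma^2n^{-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
The box with the single vertex $x_i$ gives the lower bound on $g_i$, since $\theta^*$ takes equal values at repeated design points. The set $\{j:\theta^*_j>\theta^*_i\}$ is convex and does not contain $i$, so some $H\ni i$ has $\max_{j\in H}\theta_j^*=\theta^*_i$. This gives $g_i\le\theta^*_i$.

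Let $Z$ be the maximum of $|\sum_{j\in A}z_j|/\sqrt{|A|}$ over the at most $2n^{2d+1}$ nonempty sets $A=B\cap H$, and let $\xi=(Z-\lambda)_+$. For $t\ge0$, a union bound and $n\ge2$ give
\[
\P(\xi>t)\le4n^{2d+1}e^{-(\lambda+t)^2/(2\sigma^2)}\le n^{-\alpha}e^{-t^2/(2\sigma^2)} .
\]
Thus $\P(\xi>0)\le n^{-\alpha}$ and $\E\xi^2\le2\sigma^2n^{-\alpha}$. For every $H$ we have $q_0(H)-\xi\le q(H)\le\max_{j\in H}\theta^*_j+\xi$. Hence $g_i-\xi\le\hat\theta_i\le\theta^*_i+\xi$ for all $i$, and the remaining claims follow.
\end{proof}

The caps supplied by Lemma~\ref{lem:layer} may overlap in an arbitrary way. We therefore need a version of Assouad's lemma for overlapping perturbations.

\begin{lemma}\label{lem:assouad}
Let $\delta\in[0,\infty)^n$, and let $A_1,\dots,A_m\subseteq[n]$, with $m\le n$, satisfy $\sum_{j\in A_i}\delta_j^2\le\sigma^2$ for each $i$. For $\omega\subseteq[m]$ put $A(\omega)=\bigcup_{i\in\omega}A_i$, and suppose that
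$\theta^\omega_j=\theta^\emptyset_j-\delta_j\mathbf 1\{j\in A(\omega)\}$ for all $j$. Then
\[
n\,\cR(\{\theta^\omega:\omega\subseteq[m]\})\ge\frac1{32(1+\log_2n)}\sum_{j\in A([m])}\delta_j^2 .
\]
\end{lemma}

\begin{proof}
Let $m_j$ be the number of sets $A_i$ that contain $j$. There is a power of two $M$ such that $J=\{j:M\le m_j<2M\}$ carries at least a fraction $1/(1+\log_2n)$ of the sum on the right. Let $\pi$ be the prior under which each $i$ belongs to $\omega$ independently with probability $p=1/(4M)$.

Fix an estimator $\tilde\theta$ and $j\in J$, and let $\ell(\omega)=\E_{\theta^\omega}(\tilde\theta_j-\theta^\omega_j)^2$. Suppose that $j\notin A(\omega)$ and $j\in A_i$. Then $\theta^\omega$ and $\theta^{\omega\cup\{i\}}$ differ by $\delta_j$ in coordinate $j$, and by at most $\sigma$ in norm. The corresponding laws of $y$ are at total variation distance less than $1/2$, so Le Cam's two-point inequality gives
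\[
\ell(\omega)+\ell(\omega\cup\{i\})\ge\delta_j^2/4 .
\]
As $(\omega,i)$ ranges over such pairs, the sets $\omega\cup\{i\}$ are distinct, because $i$ is the only element of $\omega\cup\{i\}$ with $j\in A_i$. They are also distinct from all the sets $\omega$, and $\pi(\omega\cup\{i\})\ge p\,\pi(\omega)$. Since $1/4\le pm_j\le1/2$ and $\pi(j\notin A(\omega))\ge1-pm_j$,
\[
\sum_\omega\pi(\omega)\ell(\omega)\ge\sum_{\omega:\,j\notin A(\omega)}\pi(\omega)\sum_{i:\,j\in A_i}p\,\bigl(\ell(\omega)+\ell(\omega\cup\{i\})\bigr)\ge\frac12\cdot\frac14\cdot\frac{\delta_j^2}4 .
\]
Summing over $j\in J$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\cR_0=\cR(\{\theta\in\Q:g\le\theta\le\theta^*\})$. By Lemma~\ref{lem:sandwich} it remains to bound $\|\theta^*-g\|^2$ in terms of $\cR_0$. Fix $h>0$. For $\tau\in h\Z$ define
\begin{align*}
I_\tau&=\{i:\tau-h<g_i\le\tau\}, & K_\tau&=\{i:\theta^*_i\ge\tau+h\},\\
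S_\tau&=\{i\in I_\tau:\theta^*_i\ge\tau+2h\}, & \cL_\tau&=\{H\in\cH:q_0(H)\le\tau\}.
\end{align*}
The bands $I_\tau$ partition $[n]$, and every $i$ with $\theta_i^*-g_i\ge3h$ lies in some $S_\tau$. By \eqref{eq:g}, the union of the members of $\cL_\tau$ is $U_\tau=\{i:g_i\le\tau\}$.

Apply Lemma~\ref{lem:layer} to $K_\tau$, $\cL_\tau$ and $S_\tau$, obtaining $D_\tau$, $S'_\tau$ and halfspaces $G_i$ for $i\in S'_\tau$. The set $S'=\bigcup_\tau S_\tau'$ satisfies
\begin{equation}\label{eq:Sprime}
|S'|\ge\frac{c}{d^4\log\Gamma}\,\bigl|\{i:\theta^*_i-g_i\ge3h\}\bigr| .
\end{equation}
By \eqref{eq:cap} and \eqref{eq:light}, for $i\in S'_\tau$,
\begin{equation}\label{eq:smallcap}
G_i\cap D_\tau\subseteq U_\tau\qquad\text{and}\qquad|G_i\cap D_\tau|\le4\lambda^2/h^2 .
\end{equation}

We now build a family of alternatives by cutting off these caps. For $\omega\subseteq S'$ let
\[
D_\tau^\omega=D_\tau\setminus\bigcup_{i\in\omega\cap S'_\tau}G_i .
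\]
This set is convex, and by \eqref{eq:smallcap} it still contains $K_\tau\setminus U_\tau$. Put $\kappa=\sigma/(2\lambda)<1$. For $j\in I_\tau$ define
\[
\theta^\omega_j=\min(\theta^*_j,\psi_j^\omega),\qquad
\psi^\omega_j=\begin{cases}
\tau+2h, & j\in D^\omega_\tau,\\
\tau+2h-\kappa h, & j\in D_\tau\setminus D^\omega_\tau,\\
\tau+h, & j\notin D_\tau .
\end{cases}
\]
Since $\psi^\omega\ge g$, we have $g\le\theta^\omega\le\theta^*$.

To see that $\theta^\omega\in\Q$, fix $t\in\R$ and choose $\tau\in h\Z$ with $\tau+h<t\le\tau+2h$. Let $D=D_\tau$ if $t\le\tau+2h-\kappa h$, and $D=D^\omega_\tau$ otherwise. We claim that
\begin{equation}\label{eq:level}
\{j:\theta^\omega_j\ge t\}=\{j:\theta^*_j\ge t\}\cap\{j:g_j>\tau-h\}\cap D .
\end{equation}
There are three cases. If $g_j\le\tau-h$, then $\psi^\omega_j\le\tau+h<t$, and $j$ belongs to neither side. If $j\in I_\tau$, then $\psi_j^\omega\ge t$ exactly when $j\in D$. If $g_j>\tau$, then $\psi^\omega_j\ge\tau+2h\ge t$, so $j$ belongs to the left side exactly when $\theta_j^*\ge t$; and in that event $j\in K_\tau\setminus U_\tau\subseteq D$. This proves \eqref{eq:level}, whose right side is an intersection of three convex sets.

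The family $(\theta^\omega)$ has the form required in Lemma~\ref{lem:assouad}, with
\begin{align*}
A_i&=G_i\cap D_\tau\cap I_\tau &&(i\in S'_\tau),\\
\delta_j&=\min(\theta^*_j,\tau+2h)-\min(\theta^*_j,\tau+2h-\kappa h) &&(j\in I_\tau).
\end{align*}
Indeed $0\le\delta_j\le\kappa h$, so \eqref{eq:smallcap} gives $\sum_{j\in A_i}\delta_j^2\le4\kappa^2\lambda^2=\sigma^2$. For $i\in S'$ we have $i\in A_i$ and $\delta_i=\kappa h$. Hence $n\cR_0\ge c\kappa^2h^2|S'|/\log n$. Combining this with \eqref{eq:Sprime}, we obtain for every $h>0$
\[
h^2\,\bigl|\{i:\theta^*_i-g_i\ge3h\}\bigr|\le C\kappa^{-2}d^4(\log\Gamma)(\log n)\,n\cR_0 .
\]
Take $3h$ to be the $k$th largest coordinate of $\theta^*-g$, if that is positive. The square of this coordinate is then at most $9/k$ times the right side. Summing over $k\le n$ and using $\kappa^{-2}=8(2d+3+\alpha)\log n$ gives $\|\theta^*-g\|^2\le Ln\cR_0$.
\end{proof}

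\begin{proof}[Proof of Theorem~\ref{thm:global}]
If $\theta^*\in\Q(V)$, then $\{\theta\in\Q:g\le\theta\le\theta^*\}\subseteq\Q(V)$. Combine Theorem~\ref{thm:local} with \eqref{eq:expect}.
\end{proof}

For the explicit rates we need two classical results. The first follows from the relative deviation inequalities of Vapnik and Chervonenkis; see \citet[Theorem 5.1]{BBL}. The second is the upper bound on the wet part of a convex body in \citet{BL}, after rescaling.

\begin{theorem}[Vapnik--Chervonenkis]\label{thm:vc}
Let $x_1,\dots,x_n$ be independent with law $\mu$ on $\R^d$. With probability at least $1-n^{-\alpha}$,
\[
\tfrac12n\mu(P)-C\log n\le\#P\le2n\mu(P)+C\log n
\]
for all ellipsoids $P$ and all intersections $P$ of at most $8d+1$ halfspaces, where $C=C(d,\alpha)$.
\end{theorem}

\begin{theorem}[B\'ar\'any--Larman]\label{thm:bl}
For a convex set $K\subseteq[0,1]^d$, let $K(\epsilon)$ be the union of the caps $K\cap F$, where $F$ is a closed halfspace, that have volume at most $\epsilon$. Then $\vol K(\epsilon)\le C_d\,\epsilon^{2/(d+1)}$.
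\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Let $\mathcal E$ be the event in Theorem~\ref{thm:vc}, and put $\nu=\log n/n$. Suppose that $\mathcal E$ holds and that $\theta^*_i-g_i\ge2h$, where $0<h\le V/2$. Choose $t\in h\Z\cap(0,V]$ with $g_i+h\le t\le\theta_i^*$, and let $K_t=\{x:f(x)\ge t\}$. Let $H\ni i$ have $q_0(H)=g_i$, and let $F\subset\R^d$ be a closed halfspace whose design points are those of $H$.

If the cap $K_t\cap F$ has positive volume, then by John's theorem it contains an ellipsoid $E$ with $\vol E\ge c_d\vol(K_t\cap F)$. Let $E'$ be $E$ shrunk about its center by the factor $d+1$. By Lemma~\ref{lem:box}, the design points in $E'$, if any, lie in a box with vertices in $E'$. The points of this box lie in $E$, because $\sum_j|\beta_j|\le d+1$. So \eqref{eq:light} gives $\#E'\le4\lambda^2/h^2$. On $\mathcal E$ it follows that $\vol(K_t\cap F)\le C\nu/h^2$, and therefore $x_i\in K_t(C\nu/h^2)$.

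These sets are nonrandom, and there are at most $V/h$ values of $t$. Theorem~\ref{thm:bl} gives
\[
\P(\mathcal E,\ \theta^*_i-g_i\ge2h)\le C\min\bigl\{1,\ h^{-1}(\nu/h^2)^{2/(d+1)}\bigr\}.
\]
Since $0\le\theta^*_i-g_i\le V$, integration yields
\[
\E(\theta_i^*-g_i)^2\le V^2n^{-\alpha}+C\int_0^{V}\min\bigl\{h,\ \nu^{2/(d+1)}h^{-4/(d+1)}\bigr\}\,dh .
\]
The two terms of the minimum cross at $h=\nu^{2/(d+5)}$. The integral is $O(\nu^{4/(d+5)})$ for $d\le2$, $O(\nu^{1/2}\log n)$ for $d=3$, and $O(\nu^{2/(d+1)})$ for $d\ge4$. If $f$ is an indicator, all the $K_t$ coincide and the factor $h^{-1}$ is absent; the integral is then $O(\nu^{2/(d+1)})$ for every $d\ge2$. Now apply \eqref{eq:expect} conditionally on the design.
\end{proof}

\section{Adaptive Risk Bound}

In this section we prove Theorem~\ref{thm:adapt}. We cut each constant piece into $O(\log^dn)$ cells that stay inside the piece when reflected in any of their points. This device was used by \citet{HL} to count the vertices of integer polytopes. It ensures that every halfspace through a point of a cell contains many nearby points of the same piece. Constants in this section depend on $d$, $b$ and $\alpha$.

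\begin{lemma}\label{lem:piece}
Suppose that the design is $b$-regular, and let $W\subseteq[n]$ be an intersection of at most $2d$ members of $\cH$. For every $t\in\R$,
\[
\sum_{i\in W}(\theta^*_i-g_i)^2\le C\sum_{i\in W}(\theta_i^*-t)^2+C\lambda^2(\log n)^{d+1}.
\]
\end{lemma}

\begin{proof}
Let $\cA$ consist of the functions $a_H$ for the halfspaces that define $W$, together with the $2d$ functions $x\mapsto x^{(l)}$ and $x\mapsto1-x^{(l)}$, where $x^{(l)}$ is the $l$th coordinate. A point at which all $a\in\cA$ are positive lies in $(0,1)^d$, and if it is a design point then its index is in $W$. On $W$ these functions take values in $[n^{-b},(d+1)n^b]$.

Put $\gamma=1/(4(d+1))$. A \emph{cell} is a set of the form
\[
P=\{x:c_a\le a(x)<(1+\gamma)c_a\text{ for all }a\in\cA\}
\]
that contains a design point, where each $c_a$ is an integer power of $1+\gamma$. The cells partition the points of $W$. They are cut out by $O(\log n)$ hyperplanes in $\R^d$, so there are $O(\log^dn)$ of them. Define
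\[
P^*=\{x:|a(x)/c_a-1|\le1/2\text{ for all }a\in\cA\},\qquad e_P^2=\sum_{j:\,x_j\in P^*}(\theta^*_j-t)^2 .
\]
The design points in $P^*$ have indices in $W$. A point of $P^*$ determines each $c_a$ up to a bounded number of choices. Hence
\begin{equation}\label{eq:overlap}
\sum_Pe_P^2\le C\sum_{j\in W}(\theta^*_j-t)^2 .
\end{equation}

By Lemma~\ref{lem:sandwich}, a cell with $\#P<2b\log n$ contributes at most $8b\lambda^2\log n$ to the sum that we are bounding. Consider a cell with $\#P\ge2b\log n$, a point $x_i\in P$, and any $H\in\cH$ containing $i$. Let $F=\{x:a_H(x)>0\}$, and let $T$ be the set of $j\in H$ with $x_j\in P\cup(2x_i-P)$.

On $P\cup(2x_i-P)$ we have $|a/c_a-1|\le2\gamma$ for all $a\in\cA$. In particular this set lies in $(0,1)^d$. Since $x_i\in F$, reflection in $x_i$ maps $P\setminus F$ into $F$. Also $P\setminus F$ is an intersection of at most $8d+1$ halfspaces. Condition (ii) therefore gives
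\[
\#P=\#(P\cap F)+\#(P\setminus F)\le|T|+b\,(|T|+\log n),
\]
so that $|T|\ge\#P/(2(b+1))$. By Lemma~\ref{lem:box}, $T$ lies in a box $B$ on which $|a/c_a-1|\le2\gamma(d+1)=1/2$. Thus the points of $B$ lie in $P^*$. Using this box in \eqref{eq:g}, along with the Cauchy--Schwarz inequality and $B\cap H\supseteq T$,
\[
q_0(H)\ge t-\frac{e_P+2\lambda}{\sqrt{|B\cap H|}}\ge t-C\,\frac{e_P+\lambda}{\sqrt{\#P}} .
\]
As $H\ni i$ was arbitrary, $0\le\theta^*_i-g_i\le|\theta_i^*-t|+C(e_P+\lambda)/\sqrt{\#P}$. Squaring and summing over $x_i\in P$ shows that the cell contributes at most $C(e_P^2+\lambda^2)$. Summing over all cells and using \eqref{eq:overlap} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
Given $\theta\in\R^n$ with $k(\theta)$ finite, apply Lemma~\ref{lem:piece} to each of its pieces, with $t$ equal to the value of $\theta$ on that piece. Since $\lambda^2\le C\sigma^2\log n$,
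\[
\|\theta^*-g\|^2\le C\|\theta-\theta^*\|^2+C\sigma^2k(\theta)(\log n)^{d+2}.
\]
By Lemma~\ref{lem:sandwich}, $\|\hat\theta-\theta^*\|\le\|\theta^*-g\|$ on an event of probability at least $1-n^{-\alpha}$ that does not depend on $\theta$.
\end{proof}

\section{Discussion}

In fixed dimension, and for designs of polynomial spread, the nonconvexity of the quasiconcave constraint creates no gap between statistical and computational limits beyond logarithmic factors. A single explicit estimator is minimax on each such design and locally minimax at each function, and on regular designs it adapts to piecewise constant functions. By Remark~\ref{rem:lse}, least squares does not have the last property when $d\ge4$. The argument works by showing that wherever local averages fail to certify a level, there is a family of undetectable perturbations. This approach may apply to other constraints whose level sets are closed under intersection.

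Several questions remain. The running time $n^{2d+2}$ settles tractability but is not practical, and it would be valuable to remove $d$ from the exponent. We have not tried to optimize the logarithmic factors. We do not know whether some dependence on the spread is necessary for polynomial-time estimators; our bound loses its force when the coordinates require polynomially many digits. Finally, our theorems assume that $\theta^*$ is quasiconcave. A few large spikes can raise the maxima in \eqref{eq:est}, so an oracle inequality under misspecification would require a different estimator.

\appendix
\section{Appendix}

The first lemma is the maximal determinant argument for Auerbach bases and barycentric spanners \citep{AK}, which was also used in the proof of Lemma~\ref{lem:layer}.

\begin{lemma}\label{lem:box}
Every nonempty $P\subseteq[n]$ is contained in a box $B$ whose vertices are among the points $x_i$, $i\in P$. If $a$ is affine and $|a(x_i)|\le\epsilon$ for $i\in P$, then $|a(x_i)|\le(d+1)\epsilon$ for $i\in B$.
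\end{lemma}

\begin{proof}
Let $r$ be the dimension of the affine hull of these points, and choose $v_0,\dots,v_r$ among them to span a simplex of largest $r$-dimensional volume. For $i\in P$ write $x_i=\sum_j\beta_jv_j$ with $\sum_j\beta_j=1$. Replacing $v_j$ by $x_i$ multiplies the volume by $|\beta_j|$, so $|\beta_j|\le1$. The second claim follows from $a(\sum_j\beta_jv_j)=\sum_j\beta_ja(v_j)$.
\end{proof}

\begin{lemma}\label{lem:normal}
For every $H\in\cH$ there is an affine function $a_H$ with $1\le a_H(x_i)\le\Gamma$ for $i\in H$ and $-\Gamma\le a_H(x_i)\le-1$ for $i\notin H$.
\end{lemma}

\begin{proof}
The affine functions with $a(x_i)\ge1$ on $H$ and $a(x_i)\le-1$ off $H$ form a polyhedron in $\R^{d+1}$. It is nonempty, as one sees by shifting and scaling a function that defines $H$. It contains no line, because the design spans $\R^d$. So it has a vertex $a_H$, and $|a_H|=1$ at some $d+1$ affinely independent design points. The barycentric coordinates of any $x_i$ with respect to these points are, in absolute value, ratios of simplex volumes, and hence at most $\Delta$. Therefore $|a_H(x_i)|\le(d+1)\Delta$.
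\end{proof}

\begin{lemma}\label{lem:random}
Let $x_1,\dots,x_n$ be independent with a density on $(0,1)^d$ that is at most $b_0$. There is $b=b(d,b_0,\alpha)$ such that condition (i) of $b$-regularity holds with probability at least $1-n^{-\alpha}$. If the density is also at least $1/b_0$, then the same is true of condition (ii).
\end{lemma}

\begin{proof}
The probability that a given design point is within distance $\epsilon$ of the boundary of the cube, or of the affine hull of a given set of at most $d$ other design points, is at most $C\epsilon$. By a union bound none of these events occurs, except with probability $Cn^{d+1}\epsilon$. In that case every simplex spanned by $d+1$ design points has volume between $\epsilon^d/d!$ and $1$. Taking $\epsilon$ to be a suitable negative power of $n$ gives (i).

For (ii), the sets $P$ and $2x-P$ have the same volume. On the event in Theorem~\ref{thm:vc} we therefore have $\#P\le2b_0n\vol P+C\log n$ and $\#(2x-P)\ge n\vol P/(2b_0)-C\log n$, and these two bounds give (ii).
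\end{proof}

\end{document}
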